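\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\title{Major arcs for Goldbach's problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Helfgott's solution of the ternary Goldbach problem depends on explicit
estimates for sums over primes twisted by a Dirichlet character and an
additive character, and smoothed by weights built from the Gaussian. We give a
short proof of these estimates, for all four of his weights, in the full range
and with smaller constants.

The input on zeros is the same as before: Platt's finite verification of the
Generalized Riemann Hypothesis. The saddle-point analysis of parabolic cylinder
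functions is replaced by one rotation of a ray of integration. No further
machine computation is needed.
\end{abstract}
\maketitle

\section{Introduction}

To write an odd number as a sum of three primes by the circle method, one needs
precise information on $\sum_n\Lambda(n)e(\alpha n)\eta(n/x)$ when $\alpha$ is
near a fraction with small denominator. Here $\Lambda$ is the von Mangoldt
function, $e(t)=e^{2\pi it}$, and $\eta$ is a smoothing weight. Since Hardy and
Littlewood \cite{HL}, such information has been drawn from the sums
\[
S_{\eta,\chi}(\delta/x,x)=\sum_{n=1}^\infty\Lambda(n)\chi(n)\,e(\delta n/x)\,\eta(n/x),
\]
where $\chi$ is a primitive Dirichlet character, by way of the zeros of
$L(s,\chi)$.

Helfgott \cite{Hel} estimated these sums for conductors up to $300000$, using
Platt's verification \cite{Platt} of the Generalized Riemann Hypothesis (GRH) up
to bounded height. The main difficulty is to show that the zeros above that
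height contribute very little. For this he bounded the Mellin transform of
$e(\delta t)e^{-t^2/2}$, a parabolic cylinder function, by an explicit
saddle-point argument supported by interval arithmetic. Explicit bounds on these
functions also underlie the later accounts \cite[Ch.~7--9]{Book} and
\cite{Draft}.

We show that a much cruder treatment of the transform suffices, and that the
sums over zeros can be simplified as well.

\subsection{Results}
All weights are defined on $(0,\infty)$, and
$\widehat\eta(u)=\int_0^\infty\eta(t)e(-ut)\,dt$.\footnote{This is the convention
of the proofs in \cite[\S4]{Hel}. The closed form printed after
\cite[Thm.~1.1]{Hel} belongs to the two-sided Gaussian. The one-sided transform
is the correct main term, as the prime number theorem shows for $\delta=0$.}
Given a primitive character $\chi$ mod $q$, define $E=E_\eta(\delta,x)$ by
\[
S_{\eta,\chi}(\delta/x,x)=I_{q=1}\cdot\widehat\eta(-\delta)\,x+E\cdot x,
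\]
where $I_{q=1}$ is $1$ for $q=1$ and $0$ otherwise. The next four statements
carry the same numbers as their counterparts in \cite{Hel}.

\begin{thm}\label{thm:gauss}
Let $\chi$ be a primitive character mod $q$, where $1\le q\le r=300000$. Let
$\delta$ be real with $|\delta|\le4r/q$, and let $x>0$. Then, for
$\eta(t)=e^{-t^2/2}$,
\[
|E|\le4\cdot10^{-23}+\frac{380000}{\sqrt{qx}}.
\]
\end{thm}

\begin{thm}\label{thm:square}
Let $\chi$, $\delta$, $x$ be as in Theorem~\ref{thm:gauss}. Then, for
$\eta(t)=t^2e^{-t^2/2}$,
\[
|E|\le4\cdot10^{-23}+\frac{190000}{\sqrt{qx}}.
\]
\end{thm}

Write $(f\ast_Mg)(t)=\int_0^\infty f(t/y)g(y)\,dy/y$.

\begin{cor}\label{cor:conv}
Let $\chi$, $\delta$, $x$ be as in Theorem~\ref{thm:gauss}. Let
$\eta_1=2\cdot I_{[1/2,1]}$ and $\eta_2=\eta_1\ast_M\eta_1$. Then, for
$\eta=(t^2e^{-t^2/2})\ast_M\eta_2$,
\[
|E|\le4\cdot10^{-23}+\frac{261000}{\sqrt{qx}}.
\]
\end{cor}

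The last weight has a band-limited factor. Let $h(t)=t^2(2-t)^3e^{t-1/2}$ on
$[0,2]$ and $h(t)=0$ for $t>2$, and put
\begin{equation}\label{eq:etaplus}
h_H(t)=\int_0^\infty h(t/y)\,\frac{\sin(H\log y)}{\pi\log y}\,\frac{dy}{y},
\qquad\eta_+(t)=h_H(t)\,te^{-t^2/2}.
\end{equation}

\begin{thm}\label{thm:plus}
Let $\chi$ be a primitive character mod $q$, where
$1\le q\le r=150000\gcd(q,2)$. Let $\delta$ be real with $|\delta|\le4r/q$, and
let $x\ge100$. Then, for $\eta=\eta_+$ with $H=200$,
\[
|E|\le10^{-14}+\frac{4\cdot10^{-12}}{q}+\frac{221000}{\sqrt{qx}}.
\]
\end{thm}

The statements in \cite{Hel} have the same ranges of $q$ and $\delta$. They
assume $x\ge10^8$ (or $x\ge10^{12}$, for $\eta_+$) and give
$|E|\le\varepsilon+C/\sqrt x$ with the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
&\varepsilon&C\\\hline
\text{Thm.~1.1}&5.281\cdot10^{-22}&650400/\sqrt q+112\\
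\text{Thm.~1.2}&4.269\cdot10^{-14}/q&276600/\sqrt q+56\\
\text{Cor.~1.3}&4.269\cdot10^{-14}/q&380600/\sqrt q+76\\
\text{Thm.~1.4}&6.18\cdot10^{-12}/\sqrt q+1.14\cdot10^{-10}/q&499100/\sqrt q+52\\
\quad(q=1)&3.34\cdot10^{-11}&251100
\end{array}
\]
Since $\sqrt q<548$, every row follows from the corresponding statement above.
We do not treat the auxiliary $\ell_2$ estimate \cite[Prop.~1.5]{Hel}, on which
none of these results depends.

\subsection{Main ideas}
An explicit formula expresses $E\cdot x$, up to small terms, as
$-\sum_\rho F(\rho)x^\rho$. Here $F$ is the Mellin transform of
$\eta(t)e(\delta t)$, and $\rho$ runs over the non-trivial zeros of $L(s,\chi)$.
These are known to lie on the critical line up to a height $T$. There are three
steps.

\emph{High zeros.} Turn the ray of integration defining $F(\sigma+i\tau)$
through an angle $\theta$ and take absolute values. This gains
$e^{-\theta|\tau|}$, at a cost that is found by completing a square. One angle
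serves for all zeros above height $T$, so there is no saddle point to follow and
no division into cases. The argument applies directly to $\eta_+$, because a
band-limited function extends holomorphically.

\emph{Low zeros.} One application of Cauchy--Schwarz bounds their contribution
by a single weighted $L^2$ norm of $\eta$. In both steps, all we need to know
about the density of zeros is the classical bound on $\sum_\rho\Re\,(s-\rho)^{-1}$
for $\Re s=3/2$.

\emph{The Gaussian itself.} Since $e^{-t^2/2}$ is an average of dilates of
$t^2e^{-t^2/2}$, Theorem~\ref{thm:gauss} follows from Theorem~\ref{thm:square}.
Hence we never meet a pole of $F$ at $0$, and need no bound on $L'/L(1,\chi)$.

In this way we dispense with the saddle-point analysis of \cite[\S3]{Hel}, with
both appendices of that paper, and with explicit forms of the zero-counting
formula and of the P\'olya--Vinogradov inequality. The arithmetic that remains
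can be checked on a pocket calculator.

\subsection{Earlier work}
The weights and the overall strategy are Helfgott's. So are the shift to
$\Re s=-1/2$, the use of $L^2$ norms to save a factor $\sqrt T$ on the low zeros,
and the passage to Mellin convolutions \cite[Lemmas 4.1 and 4.4, \S4.3]{Hel}.

Rotating a ray is a classical device; it appears, for instance, in Booker's
algorithm as used in \cite{Platt}. Helfgott uses it when $\delta$ and $\tau$ have
the same sign \cite[\S3.8]{Hel}. For opposite signs he considers a ray and rejects
it, because it crosses the saddle in a poor direction \cite[\S3.6]{Hel}. Our
observation is that the resulting loss is affordable. The proof of
Lemma~\ref{lem:low} is the Hal\'asz--Montgomery duality argument (see
\cite[Ch.~1]{Mon}).

A proof of GRH itself has recently been announced by Alp\"oge, working with
Claude; see the exposition \cite{Banks}. It would remove the terms independent of
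$x$ from our bounds, but it is a far deeper input. We use neither it nor any
quantitative zero-free region.

\section{Preliminaries}

\subsection{Notation}
Throughout, $s=\sigma+i\tau$, $\psi=\Gamma'/\Gamma$, and $\chi$ is primitive mod
$q\ge1$. The letter $\rho=\beta+i\gamma$ denotes a zero of $L(s,\chi)$ with
$0<\beta<1$. Zeros are counted with multiplicity.

\subsection{Dirichlet $L$-functions}\label{subs:L}
For $q>1$, let $\kappa=0$ or $1$ according as $\chi$ is even or odd. For $q=1$,
let $\kappa=2$. The Hadamard product and the functional equation give
\begin{align}
\sum_\rho\Re\frac1{s-\rho}&=\frac12\log\frac q\pi+
\Re\left(\frac12\psi\Bigl(\frac{s+\kappa}2\Bigr)+\frac{L'}{L}(s,\chi)
+\frac{I_{q=1}}{s-1}\right),\label{eq:had}\\
\frac{L'}{L}(s,\chi)&=\log\frac{2\pi}q-\psi(1-s)-\frac{L'}{L}(1-s,\overline\chi)
+\frac\pi2\cot\frac{\pi(s+\kappa)}2\label{eq:fe}
\end{align}
(see \cite[Ch.~12]{Dav} and \cite[Ch.~10]{MV}). Apart from the $\rho$, the only
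possible zero with $\sigma\ge-1/2$ is a simple zero at $s=0$. There are
arbitrarily large $Y$ such that $L'/L(\sigma\pm iY,\chi)\ll(\log qY)^2$ uniformly
for $-1\le\sigma\le2$ \cite[Ch.~17 and 19]{Dav}.

We also use the two bounds
\begin{equation}\label{eq:basic}
\sum_n\frac{\Lambda(n)}{n^{3/2}}=-\frac{\zeta'}{\zeta}\Bigl(\frac32\Bigr)<1.51,
\qquad|\psi(z)-\log z|\le\frac1{\Re z}\quad(\Re z>0).
\end{equation}
The second follows from Binet's formula
$\log z-\psi(z)=\int_0^\infty\bigl(\frac1{1-e^{-u}}-\frac1u\bigr)e^{-zu}\,du$
\cite[(5.9.13)]{NIST}, in which the bracket lies between $0$ and $1$. Define
\[
P_\rho(\tau)=\frac{3/2-\beta}{(3/2-\beta)^2+(\tau-\gamma)^2}>0,\qquad
W(\tau)=\frac12\log\bigl(q(|\tau|+4)\bigr)+3.
\]

\begin{lem}\label{lem:W}
For all real $\tau$,
\[
\sum_\rho P_\rho(\tau)\le W(\tau),\qquad
\left|\frac{L'}{L}\Bigl(-\frac12+i\tau,\chi\Bigr)\right|\le3W(\tau).
\]
\end{lem}

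\begin{proof}
Take $s=3/2+i\tau$ in \eqref{eq:had}. By \eqref{eq:basic},
\[
\sum_\rho P_\rho(\tau)\le\frac12\log\frac{q(|\tau|+4)}{2\pi}+1.51
+\Bigl(\frac1{3/2+\kappa}+2I_{q=1}\Bigr).
\]
The last bracket is at most $16/7$, and $1.51+16/7-\frac12\log2\pi<3$.

Now take $s=-1/2+i\tau$ in \eqref{eq:fe}. The cotangent has modulus $1$, since
the real part of its argument is an odd multiple of $\pi/4$. By \eqref{eq:basic},
$|L'/L(s,\chi)|$ is at most
\[
|\log(q(1-s))|+\log2\pi+\frac23+1.51+\frac\pi2
\le\log\bigl(q(|\tau|+4)\bigr)+7.2\le3W(\tau).\qedhere
\]
\end{proof}

\subsection{Mellin transforms}
We write $Mf(s)=\int_0^\infty f(t)t^{s-1}\,dt$. We use Mellin inversion, the rules
$M(f\ast_Mg)=Mf\cdot Mg$ and $M(tf'(t))(s)=-sMf(s)$, and Plancherel's identity
\begin{equation}\label{eq:planch}
\frac1{2\pi}\int_{-\infty}^\infty|Mf(\sigma+i\tau)|^2\,d\tau
=\int_0^\infty|f(t)|^2t^{2\sigma-1}\,dt.
\end{equation}

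\section{The Mellin transform of a twisted weight}

Let $A>0$, $k\in\{1,2\}$ and $H\ge0$. We say that $\eta$ has \emph{type}
$(A,k,H)$ if it extends holomorphically to the sector $|\arg z|<\pi/4$ and
satisfies there
\begin{equation}\label{eq:type}
|\eta(z)|\le A\,|z|^k\,e^{H|\arg z|}\,\bigl|e^{-z^2/2}\bigr|.
\end{equation}
For such $\eta$ and real $\delta$, the transform
\[
F(s)=\int_0^\infty\eta(t)e(\delta t)t^{s-1}\,dt
\]
is holomorphic for $\sigma>-1$.

\begin{lem}\label{lem:ray}
Let $\eta$ have type $(A,k,H)$. Let $0<\theta<\pi/4$, $c=\cos2\theta$ and
$t_0=2\pi|\delta|(\sin\theta)/c$. Then, for $\sigma>-1$,
\begin{equation}\label{eq:ray}
|F(s)|\le A\,e^{\pi^2\delta^2(\sec2\theta-1)-\theta(|\tau|-H)}
\int_0^\infty t^{\sigma+k-1}e^{-c(t-t_0)^2/2}\,dt.
\end{equation}
\end{lem}

\begin{proof}
In the sector $|\arg z|\le\theta$, the function $\eta(z)e(\delta z)z^{s-1}$ is
$O(|z|^{\sigma+k-1})$ near $0$, where $\sigma+k>0$, and has Gaussian decay at
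infinity. By Cauchy's theorem, we may integrate along $z=te^{\pm i\theta}$, with
the sign chosen so that $\pm\tau=|\tau|$. On this ray,
\[
|z^{s-1}|=t^{\sigma-1}e^{-\theta|\tau|},\qquad
|e(\delta z)|\le e^{ct_0t},\qquad
|\eta(z)|\le At^ke^{H\theta-ct^2/2}.
\]
Complete the square, and note that
$ct_0^2/2=2\pi^2\delta^2(\sin^2\theta)/c=\pi^2\delta^2(\sec2\theta-1)$.
\end{proof}

We now fix the angle. In the applications, $m$ will be $r/q$.

\begin{cor}\label{cor:decay}
Let $\eta$ have type $(A,k,H)$, and let $m\ge1$ and $|\delta|\le4m$. Set
\begin{equation}\label{eq:K}
\theta=\frac{0.32}m,\qquad K=AJ_k\,e^{32.35}\Bigl(1+\frac{772}{m^2}\Bigr),
\qquad J_1=31,\quad J_2=290.
\end{equation}
Then $|F(s)|\le Ke^{-\theta(|\tau|-H)}$ for $-1/2\le\sigma\le1$.
\end{cor}

\begin{proof}
We have $c\ge\cos0.64>0.802$ and $t_0\le8\pi\cdot0.32/0.802<10.03$. Bound
$t^{\sigma+k-1}$ by $t^{-1/2}$ for $t\le1$ and by $t^k$ for $t\ge1$. The formula
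for the second moment of a Gaussian (with Cauchy--Schwarz, if $k=1$) shows that
the integral in \eqref{eq:ray} is at most
\[
2+\sqrt{2\pi/c}\,\bigl(t_0^2+1/c\bigr)^{k/2}\le2+2.8\cdot102^{k/2}\le J_k.
\]
The Taylor series $\sec u=1+u^2/2+\cdots$ is even and has non-negative
coefficients. Hence
\[
\pi^2\delta^2(\sec2\theta-1)
\le16\pi^2\Bigl(0.2048+\frac{\sec0.64-1.2048}{m^2}\Bigr)
\le32.35+\frac{6.65}{m^2}.
\]
Finally, $e^{6.65/m^2}\le1+(e^{6.65}-1)/m^2\le1+772/m^2$ by convexity.
\end{proof}

Although we will not need this, the ray loses nothing in the exponent. Let $H=0$
and $\delta\tau\ne0$, and put $\varrho=|\tau|/(\pi\delta)^2$. The choice
$\sec2\theta=\upsilon$, where $2\upsilon^2=1+\sqrt{1+\varrho^2}$, turns the
exponent in \eqref{eq:ray} into
\[
-\Bigl(\frac12\arccos\frac1\upsilon-\frac{\upsilon-1}\varrho\Bigr)|\tau|.
\]
This is exactly the exponent of the main term in \cite[Thm.~3.1]{Hel}. The
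saddle-point method refines the factor in front, which we do not attempt to
recover.

\section{Explicit formulas}

\subsection{A general estimate}
All our results will come from the following statement.

\begin{prop}\label{prop:main}
Let $\eta$ have type $(A,k,H)$, and let $B>0$ satisfy
\[
\int_0^\infty|\eta(t)|^2\max(t,1/t)\,dt\le B^2.
\]
Let $m\ge1$, $|\delta|\le4m$, $T\ge250m$ and $\cL\ge W(1.1T)$, and let $\theta$
and $K$ be as in \eqref{eq:K}. Assume that every zero $\rho$ of $L(s,\chi)$ with
$|\gamma|\le T$ has $\beta=1/2$. Then, for $x\ge100$,
\begin{equation}\label{eq:main}
|E_\eta(\delta,x)|\le6.5\,\cL mKe^{-\theta(T-H)}+\cL\,(1.22B+0.02A)\sqrt{T/x}.
\end{equation}
\end{prop}

We first treat the low and the high zeros. The hypotheses of the proposition are
in force in both lemmas.

\begin{lem}\label{lem:low}
We have $\sum_{|\gamma|\le T}|F(\rho)|\le1.22\,B\cL\sqrt T$.
\end{lem}

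\begin{proof}
All sums in this proof run over the $N$ zeros with $|\gamma|\le T$. For these
zeros, $P_\rho(\tau)=1/(1+(\tau-\gamma)^2)$. The integral of this function over
$[-1.1T,1.1T]$ is at least $2\arctan(T/10)>3$. So Lemma~\ref{lem:W} gives
$3N\le2.2\,T\cL$.

Choose $a_\rho$ of modulus $1$ with $a_\rho F(\rho)=|F(\rho)|$, and put
$D(t)=\sum_\rho a_\rho t^{i\gamma}$. By Cauchy--Schwarz,
\[
\sum_\rho|F(\rho)|=\int_0^\infty\eta(t)e(\delta t)D(t)\frac{dt}{\sqrt t}
\le B\left(\int_0^\infty|D(t)|^2\min(t,1/t)\frac{dt}t\right)^{1/2}.
\]
Since $\int_0^\infty t^{iu}\min(t,1/t)\,dt/t=2/(1+u^2)$, the last integral is at
most
\[
\sum_{\rho'}\sum_\rho\frac2{1+(\gamma-\gamma')^2}
=2\sum_{\rho'}\sum_\rho P_\rho(\gamma')\le2N\cL\le\frac{4.4}3\,T\cL^2.
\]
It remains to note that $\sqrt{4.4/3}<1.22$.
\end{proof}

\begin{lem}\label{lem:high}
We have
\[
\int_T^\infty W(\tau)e^{-\theta\tau}\,d\tau\le\frac{\cL}\theta e^{-\theta T},
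\qquad
\sum_{|\gamma|>T}e^{-\theta|\gamma|}\le2.06\,\frac{\cL}\theta e^{-\theta T}.
\]
\end{lem}

\begin{proof}
The function $W$ is concave and increasing on $[0,\infty)$, and $1/\theta\le T/10$.
So, for $0\le Y\le T$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int_Y^\infty W(\tau)e^{-\theta\tau}\,d\tau
\le\frac{W(Y+1/\theta)}\theta e^{-\theta Y}\le\frac{\cL}\theta e^{-\theta Y}.
\end{equation}
The case $Y=T$ is the first claim. For any zero, $a=3/2-\beta$ lies in
$(1/2,3/2)$, and so
\[
\int_{\gamma-3/2}^{\gamma+3/2}P_\rho(\tau)e^{-\theta\tau}\,d\tau
=e^{-\theta\gamma}\int_{-3/2}^{3/2}\frac{a\cosh\theta u}{a^2+u^2}\,du
\ge\frac\pi2\,e^{-\theta\gamma}.
\]
Sum over $\gamma>T$, and apply Lemma~\ref{lem:W} and \eqref{eq:jensen} with
$Y=T-3/2$. As $3\theta/2\le0.48$, we get
\[
\sum_{\gamma>T}e^{-\theta\gamma}\le\frac2\pi e^{0.48}\,\frac{\cL}\theta e^{-\theta T}
\le1.03\,\frac{\cL}\theta e^{-\theta T}.
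\]
Since $W$ is even, the same argument applies to $\gamma<-T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:ray}, $F$ decays exponentially in $|\tau|$, uniformly for
$-1/2\le\sigma\le3/2$. Mellin inversion gives
\[
S_{\eta,\chi}(\delta/x,x)=-\frac1{2\pi i}\int_{\Re s=3/2}\frac{L'}{L}(s,\chi)F(s)x^s\,ds.
\]
Move the line to $\Re s=-1/2$, crossing the strip at the heights $\pm Y$ of
\S\ref{subs:L}. If $q=1$, the pole at $s=1$ contributes
$F(1)x=\widehat\eta(-\delta)x$. Therefore
\[
E\cdot x=-\sum_\rho F(\rho)x^\rho-\nu F(0)
-\frac1{2\pi i}\int_{\Re s=-1/2}\frac{L'}{L}(s,\chi)F(s)x^s\,ds,
\]
where $\nu\in\{0,1\}$ is the order of vanishing of $L(s,\chi)$ at $0$. We split
both the sum and the integral at height $T$.

\emph{Above height $T$.} Put $Z=\cL Ke^{-\theta(T-H)}/\theta$, and use
Corollary~\ref{cor:decay} with Lemmas \ref{lem:W} and~\ref{lem:high}. The zeros
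contribute at most $2.06Zx$. The integral contributes at most
$(3/\pi)Zx^{-1/2}\le0.001Zx$. As $2.061/\theta\le6.5m$, this accounts for the
first term in \eqref{eq:main}.

\emph{Up to height $T$.} By Lemma~\ref{lem:low}, the zeros contribute at most
$1.22B\cL\sqrt{Tx}$. By \eqref{eq:type},
$\int_0^\infty|\eta(t)|^2t^{-2}\,dt\le A^2\int_0^\infty t^{2k-2}e^{-t^2}\,dt\le A^2$.
So Lemma~\ref{lem:W}, Cauchy--Schwarz and \eqref{eq:planch} bound the contribution
of the integral by
\[
\frac{3\cL}{2\pi\sqrt x}\int_{-T}^T\bigl|F(-\tfrac12+i\tau)\bigr|\,d\tau
\le3A\cL\sqrt{\frac T{\pi x}}\le0.017A\cL\sqrt{Tx}.
\]
Lastly, since $\cL\ge3$ and $Tx\ge25000$,
\[
|F(0)|\le A\int_0^\infty t^{k-1}e^{-t^2/2}\,dt\le1.26A\le0.003A\cL\sqrt{Tx}.
\]
These three bounds account for the second term in \eqref{eq:main}.
\end{proof}

\subsection{The weights $t^2e^{-t^2/2}$ and $\eta_+(t)$}\label{subs:weights}
The weight $t^2e^{-t^2/2}$ has type $(1,2,0)$. We may take $B=1.225$ for it,
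because $\int_0^\infty(t^5+t^3)e^{-t^2}\,dt=3/2$.

\begin{lem}\label{lem:plus}
For every $H>0$, the weight $\eta_+$ has type $(5/2,1,H)$, and we may take
$B=1.17$ for it.
\end{lem}

\begin{proof}
On $[0,2]$ we have $h'(t)=t(2-t)^2(1-t)(t+4)e^{t-1/2}$ and
$(2-t)e^{t-1/2}\le\sqrt e$. Hence
\begin{align*}
\int_0^\infty h(t)^2\frac{dt}t&\le e\int_0^2t^3(2-t)^4\,dt=\frac{32e}{35}<\frac52,\\
\int_0^\infty(th'(t))^2\frac{dt}t&\le36e\int_0^2t^3(2-t)^2(1-t)^2\,dt
=\frac{192e}{35}<15.
\end{align*}
By Cauchy--Schwarz and \eqref{eq:planch},
\begin{align*}
\left(\frac1{2\pi}\int_{\mathbb R}|Mh(iv)|\,dv\right)^2
&\le\frac1{2\pi}\int_{\mathbb R}\frac{dv}{4+v^2}\cdot
\frac1{2\pi}\int_{\mathbb R}(4+v^2)|Mh(iv)|^2\,dv\\
&\le\frac14\Bigl(4\cdot\frac52+15\Bigr)=\Bigl(\frac52\Bigr)^2.
\end{align*}
The kernel in \eqref{eq:etaplus} equals $\frac1{2\pi}\int_{-H}^Hy^{-iv}\,dv$, so
Fubini's theorem gives
\begin{equation}\label{eq:band}
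h_H(z)=\frac1{2\pi}\int_{-H}^HMh(iv)\,z^{-iv}\,dv
\end{equation}
for $z>0$. The right side is holomorphic for $|\arg z|<\pi$. Since
$|z^{-iv}|=e^{v\arg z}$, its modulus is at most $\frac52e^{H|\arg z|}$. This proves
the claim on the type.

By \eqref{eq:band} and \eqref{eq:planch},
$\int_0^\infty|h_H|^2\,dt/t\le\int_0^\infty h^2\,dt/t<5/2$. Therefore
\[
\int_0^\infty|\eta_+(t)|^2\max(t,1/t)\,dt
\le\frac52\,\sup_{t>0}\,\max(t^4,t^2)e^{-t^2}=\frac{10}{e^2}<1.17^2.\qedhere
\]
\end{proof}

\subsection{Platt's verification and the proofs of the main results}
The one computational input is the following.

\begin{thm}[Platt \cite{Platt}]\label{thm:platt}
Let $\chi$ be a primitive character mod $q\le400000$. Then $\beta=1/2$ for every
non-trivial zero of $L(s,\chi)$ with
\[
|\gamma|\le\max\left(\frac{10^8}q,\;200+\frac{3.75\cdot10^7\gcd(q,2)}q\right).
\]
\end{thm}

(For $q=1$, see also \cite{PT}.) Below we always have $q\le300000$ and
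$qT\le1.35\cdot10^8$. Thus $q(1.1T+4)<1.5\cdot10^8<e^{19}$, and we may take
$\cL=12.5$. For both weights of \S\ref{subs:weights} we have
$12.5\,(1.22B+0.02A)<19$. So \eqref{eq:main} gives
\begin{equation}\label{eq:final}
|E|\le81.25\,AJ_k\,e^{32.35-0.32(T-H)/m}\Bigl(m+\frac{772}m\Bigr)+19\sqrt{T/x}
\qquad(x\ge100).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
Take $m=r/q$ and $T=200+250m$. This height is covered by
Theorem~\ref{thm:platt}, and $qT\le450r\le1.35\cdot10^8$. The first term in
\eqref{eq:final} is
\[
81.25\cdot\frac52\cdot31\,e^{-47.65}\Bigl(m+\frac{772}m\Bigr)
\le1.28\cdot10^{-17}\Bigl(\frac{300000}q+772\Bigr),
\]
which is less than $4\cdot10^{-12}/q+10^{-14}$. The second term is at most
$19\sqrt{1.35\cdot10^8/(qx)}<221000/\sqrt{qx}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Suppose first that $x\ge100$. Take $m=r/q$ and $T=10^8/q=1000m/3$, again covered
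by Theorem~\ref{thm:platt}. The first term in \eqref{eq:final} is
\[
81.25\cdot290\,e^{32.35-320/3}\Bigl(m+\frac{772}m\Bigr)
\le1.3\cdot10^{-28}\cdot300772<4\cdot10^{-23},
\]
and the second is $190000/\sqrt{qx}$.

For $x<100$ a trivial bound suffices. We have $t^2e^{-t^2/2}\le1.6\,t^{-3/2}$ and
$|\widehat\eta(-\delta)|\le\sqrt{\pi/2}$. So, by \eqref{eq:basic},
\[
|E|\cdot x\le1.6\cdot1.51\,x^{3/2}+1.26\,x\le255\sqrt x\le190000\sqrt{x/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss} and Corollary~\ref{cor:conv}]
Let $\phi(t)=t^2e^{-t^2/2}$. The substitution $u=t/y$ shows that
\begin{equation}\label{eq:avg}
(\phi\ast_MI_{(0,1]})(t)=\int_t^\infty ue^{-u^2/2}\,du=e^{-t^2/2}.
\end{equation}
Now let $g\ge0$ be bounded, measurable and zero outside $(0,1]$, and let
$\eta=\phi\ast_Mg$. By \eqref{eq:avg}, $\eta(t)\ll e^{-t^2/2}$, so Fubini's theorem
applies and gives
\begin{align*}
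S_{\eta,\chi}(\delta/x,x)&=\int_0^1S_{\phi,\chi}\Bigl(\frac{\delta y}{xy},xy\Bigr)g(y)\frac{dy}y,\\
\widehat\eta(-\delta)&=\int_0^1\widehat\phi(-\delta y)g(y)\,dy.
\end{align*}
Hence $E_\eta(\delta,x)=\int_0^1E_\phi(\delta y,xy)g(y)\,dy$. Since
$|\delta y|\le|\delta|$ and Theorem~\ref{thm:square} holds for all $x>0$,
\[
|E_\eta(\delta,x)|\le4\cdot10^{-23}\,Mg(1)+\frac{190000}{\sqrt{qx}}\,Mg(1/2).
\]

For $g=I_{(0,1]}$ we have $Mg(1)=1$ and $Mg(1/2)=2$. By \eqref{eq:avg}, this
proves Theorem~\ref{thm:gauss}. For $g=\eta_2$ we have $Mg(s)=4(1-2^{-s})^2/s^2$,
so that $Mg(1)=1$ and $Mg(1/2)=24-16\sqrt2<1.373$. This proves
Corollary~\ref{cor:conv}.
\end{proof}

\end{document}
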